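\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\sE}{{\mathsf E}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\re}{Re}
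\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}

\begin{document}

\title[The Discrete Laguerre Klein--Gordon Equation]{Soliton Resolution for the\\ Discrete Laguerre Klein--Gordon Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Klein--Gordon equation generated by the discrete Laguerre operator governs rotationally symmetric scalar fields on the noncommutative space $\R^{2d}$. For every positive polynomial potential whose anharmonic part vanishes to a sufficiently high order, we prove that every finite energy solution splits, as $t\to\infty$, into one static soliton and a free wave. The error tends to zero uniformly for all $d$, and in the energy norm for $d\ge3$. No smallness, genericity or Fermi golden rule is assumed. Without any condition on the order of vanishing we show that there are no rapidly decaying breathers, as predicted by Chen, Fr\"ohlich and Walcher. The main step is to write a solution which does not radiate as a superposition of heat kernels.
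\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We study the long-time behavior of real solutions to the nonlinear Klein--Gordon equation
\be\label{eq:KG}
\ddot u_n+(Hu)_n+V'(u_n)=0,\qquad n\in\Z_{\ge0},
\ee
whose linear part is the discrete Laguerre operator
\be\label{eq:H}
(Hu)_n=-n\,u_{n-1}+(2n+1+\alpha)u_n-(n+1+\alpha)u_{n+1},\qquad \alpha=d-1\in\Z_{\ge0}.
\ee
This is the operator $\widetilde H_\alpha$ of \cite{kos}. Throughout, $V$ is a real polynomial with $V(0)=0$ and
\be\label{eq:V}
V'(x)=m^2x-f(x),\qquad m>0,
\ee
where $f\not\equiv0$ has a zero of order $p\ge2$ at the origin.

Equation \eqref{eq:KG} is the equation $\ddot\varphi+\sum_{j=1}^d[a_j^*,[a_j,\varphi]]+V'(\varphi)=0$ of a scalar field on noncommutative $\R^{2d}$, restricted to fields which are functions of the number operator. The noncommutativity parameter has been absorbed into $V$. If $V$ has a second local minimum and this parameter is large, there are nontrivial static solutions. These \emph{noncommutative solitons} were found by Gopakumar, Minwalla and Strominger \cite{gms} and constructed rigorously by Durhuus, Jonsson and Nest \cite{djn}.

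Chen, Fr\"ohlich and Walcher \cite{cfw} studied the dynamics of \eqref{eq:KG} for $d=1$, numerically and by a first order golden rule computation. They found that localized oscillations radiate, at a rate exponentially small in the noncommutativity parameter. They also predicted that, unlike the usual Klein--Gordon lattices \cite{ma}, the system has no breathers. The stability of noncommutative solitons has since motivated a linear theory, which includes spectral analysis and local decay \cite{ks1,ks2}, dispersive estimates \cite{kt,kkt} and heat kernels \cite{kos}. Scattering for the related Schr\"odinger equation is treated in \cite{dg}. We are not aware of an earlier theorem on the long-time behavior of general large solutions of \eqref{eq:KG}.

We determine this behavior under the condition
\be\label{eq:p}
p\ge\frac{4d+4}{2d-1},
\ee
that is, $p\ge8$ for $d=1$, $p\ge4$ for $d=2,3$, and $p\ge3$ for $d\ge4$. Suppose that $V(x)>0$ for $x\neq0$. We prove in Theorem \ref{thm:main} that \emph{every} finite energy solution has the form
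\be\label{eq:resolution}
u(t)=Q+v(t)+o(1),\qquad t\to+\infty,
\ee
where $Q$ is a static solution, possibly zero, and $v$ solves the free equation. The error tends to zero uniformly and in the homogeneous energy norm for all $d$, and in the full energy norm for $d\ge3$. In particular, the solitons of \cite{djn} are asymptotically stable solutions of \eqref{eq:KG}, whatever their internal modes (Corollary \ref{cor:stab}). Without \eqref{eq:p} we prove that every solution which decays rapidly in $n$, uniformly in $t\in\R$, is static (Theorem \ref{thm:rigid}). This confirms the prediction of \cite{cfw} for rapidly decaying breathers, periodic or not, and for all potentials \eqref{eq:V}.

Statements like \eqref{eq:resolution} are known as soliton resolution. Among non-integrable equations it has been proved, for instance, for radial energy-critical waves \cite{dkm,jl} and for damped Klein--Gordon equations \cite{brs}. For conservative equations with a mass the obstacle is to exclude solutions which oscillate forever without radiating. Tao's compact attractor \cite{tao} leaves this possibility open, and the local theory excludes it by assuming a Fermi golden rule \cite{sw,bc}. The work closest to ours is that of Komech and Komech \cite{kk}, where the nonlinearity is concentrated at a point. They show that limit trajectories have compact time spectrum and then apply the Titchmarsh theorem. Comech \cite{com} carried out the second step for nonlinearities acting everywhere, assuming compactness of the spectrum. We follow these authors in passing to limit trajectories, but we classify them in a different way.

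Section \ref{sec:II} collects the linear facts that we need. In Section \ref{sec:III} we define nonradiative solutions and show that all limit trajectories belong to this class.

Section \ref{sec:IV} contains the main estimate. The heat kernel $\E^{-yH}\delta_0$ is a geometric sequence in $n$, so superpositions of heat kernels form an algebra. We prove that a nonradiative solution is such a superposition, over positive $y$, up to an exponentially small error (Theorem \ref{thm:mix}).

In Section \ref{sec:V} we observe that the density of this superposition solves a heat equation in which $t$ plays the role of the space variable. Combined with a Carleman estimate, this shows that $u_n(t)$ is holomorphic in any prescribed strip once $n$ is large. Here the discreteness becomes decisive. Equation \eqref{eq:KG} expresses $u_{n-1}$ as a differential polynomial in $u_n$ and $u_{n+1}$, so all $u_n$ are entire. The superlinear growth of $f$ then forces them to be constant.

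Section \ref{sec:VI} completes the proof of \eqref{eq:resolution} and lists what remains open. The multiplier bounds used along the way are proved in Appendix \ref{app}.

\subsection*{Notation}
We put $\sigma_n^2=\binom{n+\alpha}{n}\asymp\jb n^\alpha$, where $\jb x=1+|x|$. The pairing $\langle a,b\rangle=\sum_n\sigma_n^2a_nb_n$ is bilinear, and $\ell^2$ is the space with norm $\|a\|=\langle a,\bar a\rangle^{1/2}$. The sequence $\delta_k$ equals $1$ at $n=k$ and $0$ elsewhere. Further,
\[
\Lambda=(H+m^2)^{1/2},\qquad \sE=-\partial_t^2-m^2,\qquad L=\partial_t^2+m^2+H=H-\sE,
\]
so that \eqref{eq:KG} reads $Lu=f(u)$. The \emph{spectrum} of a function of $t$ is the support of its Fourier transform, and $D_t=-\I\partial_t$. Functions of $\sE$ are Fourier multipliers; the symbol of $\sE$ is $\omega^2-m^2$. We fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,-2]$ and $\chi=1$ on $[-1,\infty)$, and set $\Pi=1-\chi(\sE-3)$. Constants in $\lesssim$ may depend on $d$, $V$, fixed cutoffs and the a priori bounds of the solution at hand.

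\section{The discrete Laguerre operator}\label{sec:II}

The following facts are taken from \cite[Sections 2--4]{kos}. The operator $H$ is self-adjoint in $\ell^2$ and has the quadratic form
\be\label{eq:form}
\langle Ha,\bar a\rangle=\sum_{n\ge0}(n+1+\alpha)\sigma_n^2|a_n-a_{n+1}|^2 .
\ee
The map $a\mapsto\hat a=\sum_na_nL_n^{(\alpha)}$, where $L_n^{(\alpha)}$ are the Laguerre polynomials, is unitary onto $L^2(\R_{>0};\E^{-\lambda}\lambda^\alpha d\lambda/\alpha!)$ and turns $H$ into multiplication by $\lambda$. For $y>0$,
\be\label{eq:ultra}
\|\E^{-yH}\|_{\ell^2\to\ell^\infty}=(1+2y)^{-(1+\alpha)/2},
\ee
and the heat kernel $\phi_y=\E^{-yH}\delta_0$ is given by
\be\label{eq:phi}
\phi_y(n)=\frac{q^n}{(1+y)^{1+\alpha}},\qquad q=\frac{y}{1+y}.
\ee
We use \eqref{eq:phi} in the whole half-plane $\re y>-1/2$, which $q$ maps onto the unit disc $\D$. There $\hat\phi_y=\E^{-y\lambda}$ and $\partial_y\phi_y=-H\phi_y$.

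\begin{lemma}\label{lem:decay}
Let $\Theta=\vartheta(H)$, where $\vartheta$ is smooth, zero near $0$ and constant near $\infty$. Then
\be\label{eq:decay}
\big\|\jb n^{-3/2}\E^{\I t\Lambda}\Theta\jb n^{-3/2}\big\|_{\ell^2\to\ell^2}\lesssim\jb t^{-5/2}.
\ee
If $d\ge3$, this also holds for $\Theta=I$.
\end{lemma}

\begin{proof}
The map $a\mapsto a^\sharp(x)=\E^{-|x|^2/2}\hat a(|x|^2)$ is a multiple of an isometry into $L^2(\R^{2d})$. It takes $H$ to $|x|^2$ and $4n+2d$ to $-\Delta+|x|^2$. Hence the Sobolev norm $\|a^\sharp\|_{H^3}$ is $\lesssim\|\jb n^{3/2}a\|$, and we must estimate
\[
\int_{\R^{2d}}\E^{\I t\sqrt{m^2+|x|^2}}\vartheta(|x|^2)\,a^\sharp b^\sharp\,dx
\]
for $a^\sharp,b^\sharp$ bounded in $H^3$. Away from $x=0$, three radial integrations by parts give $\OO(\jb t^{-3})$. For $d\ge3$ and $r\le1$, Hardy's inequality gives $r^j\|\nabla^ja^\sharp\|_{L^2(|x|\asymp r)}\lesssim r^{5/2}$ for $j\le3$. So the shell $|x|\asymp r$ contributes $\OO(r^5\min(1,|tr^2|^{-3}))$, and the sum over dyadic $r$ is $\OO(\jb t^{-5/2})$.
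\end{proof}

The energy space $\cH$ consists of the real pairs $(a,b)$ with $\|\Lambda a\|^2+\|b\|^2<\infty$. Since $\ell^2\subset\ell^\infty$, the map $f$ is locally Lipschitz on $\ell^2$. So \eqref{eq:KG} is locally well posed in $\cH$ and conserves the energy
\[
\tfrac12\|\dot u\|^2+\tfrac12\langle Hu,u\rangle+\sum_n\sigma_n^2V(u_n).
\]
We call a solution \emph{bounded} if $(u,\dot u)$ is bounded in $\cH$. If $V(x)>0$ for $x\ne0$, then $V(x)\ge cx^2$, and all finite energy solutions are global and bounded. Put
\[
\beta=\frac{1+2\alpha}{4}.
\]
Condition \eqref{eq:p} says that $p\beta\ge\alpha+2$. It implies $(p-1)\beta\ge7/4$.

\begin{lemma}\label{lem:point}
A bounded solution satisfies, uniformly in $t$,
\[
|u_n|\lesssim\jb n^{-\beta},\qquad|\dot u_n|\lesssim\jb n^{1/4-\beta},\qquad|\ddot u_n|\lesssim\jb n^{3/4-\beta}.
\]
\end{lemma}

\begin{proof}
The first bound follows from $u_n^2\le\sum_{k\ge n}|u_k-u_{k+1}||u_k+u_{k+1}|$, \eqref{eq:form} and the Cauchy--Schwarz inequality. The second follows from $|\dot u_n|\le\|\dot u\|/\sigma_n$. For the third, use $|u_n-u_{n+1}|\lesssim\jb n^{-(1+\alpha)/2}$ in \eqref{eq:KG}.
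\end{proof}

\section{Nonradiative solutions}\label{sec:III}

A \emph{test wave} is a function $\psi(t)=\E^{\pm\I t\Lambda}\vartheta(H)\delta_0$ with $\vartheta\in C_c^\infty(\R_{>0})$. It solves $L\psi=0$, decays rapidly in $n$ locally uniformly in $t$, and tends weakly to zero as $|t|\to\infty$. Time translates and derivatives of test waves are test waves. The components $\psi_0$ exhaust the functions whose Fourier transform lies in $C_c^\infty((m,\infty))$ or in $C_c^\infty((-\infty,-m))$. By Lemma \ref{lem:decay},
\be\label{eq:test}
\|\jb n^{-3/2}\psi(t)\|\lesssim\jb t^{-5/2}.
\ee
If $u$, $\dot u$ and $Lu$ are bounded functions of $(t,n)$, put
\be\label{eq:W}
W_\psi[u]=\langle\psi,\dot u\rangle-\langle\dot\psi,u\rangle,\qquad\text{so that}\qquad\frac{d}{dt}W_\psi[u]=\langle\psi,Lu\rangle .
\ee
We say that $u$ is \emph{nonradiative} if $W_\psi[u](t)\to0$ as $t\to\pm\infty$ for every test wave. By \eqref{eq:test} this is the case if $u$ and $\dot u$ decay rapidly in $n$, uniformly in $t$.

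Let $u$ be a solution of \eqref{eq:KG} bounded for $t\ge0$, and let $t_j\to\infty$. By the Arzel\`a--Ascoli theorem, along a subsequence each $u_n(\cdot+t_j)$ converges in $C^2_{\rm loc}(\R)$. The limit is a bounded solution on $\R$, which we call a \emph{limit trajectory}.

\begin{lemma}\label{lem:limit}
Assume \eqref{eq:p}. Then $X(t)=\E^{\I t\Lambda}(\Lambda u+\I\dot u)$ has a weak limit $X_+$ in $\ell^2$ as $t\to\infty$, and every limit trajectory $U$ is nonradiative.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:point}, $|f(u_n)|\lesssim\jb n^{-7/4}|u_n|$, so $\|\jb n^{3/2}f(u)\|$ is bounded. Since $u$ is real, it suffices to consider $\psi=\E^{\I t\Lambda}\vartheta(H)\delta_0$. Then $W_\psi[u](t)=-\I\langle\psi(0),X(t)\rangle$, and this converges as $t\to\infty$ by \eqref{eq:test} and \eqref{eq:W}. The vectors $\psi(0)$ are dense and $X$ is bounded, so $X_+$ exists.

Now apply \eqref{eq:W} to $\psi(\cdot-T)$. Integrate over $(t+T,\infty)$ if $t\ge0$, and over $(0,t+T)$ if $-T\le t<0$. This gives, uniformly in $T$,
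\[
W_{\psi(\cdot-T)}[u](t+T)=-\I\langle\psi(-T),X_*\rangle+\OO(\jb t^{-3/2}),
\]
where $X_*=X_+$ or $X_*=X(0)$, respectively. Letting $T=t_j\to\infty$, we obtain $W_\psi[U](t)=\OO(\jb t^{-3/2})$.
\end{proof}

\begin{lemma}\label{lem:free}
Let $Y$ be a bounded function of $(t,n)$ with spectrum in a compact subset of $\{|\omega|>m\}$. If $Y$ is nonradiative and $LY=g(t)\delta_0$, then $g=0$ and $Y=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:W}, $\int_\R g\psi_0\,dt=0$ for all test waves. Hence $g=0$ and $W_\psi[Y]\equiv0$. Using both signs in the definition of $\psi$, we get $\langle\vartheta(H)\delta_0,Y(t)\rangle=0$ for all $t$ and all $\vartheta\in C_c^\infty(\R_{>0})$.

On the other hand, $Z(y)=\langle\phi_y,Y\rangle$ solves $Z'=-\sE Z$, so $Z(y)=\E^{-y\sE}Y_0$. Take $y=\I\eta$ and integrate against the Fourier transform of $\vartheta$. This is allowed because $\sum_n\sigma_n^2|\phi_{\I\eta}(n)|\lesssim\jb\eta^{1+\alpha}$. The result is $\vartheta(\sE)Y_0=\langle\vartheta(H)\delta_0,Y\rangle=0$. Thus $Y_0=0$, and the recursion $HY=\sE Y$ gives $Y=0$.
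\end{proof}

\section{Superpositions of heat kernels}\label{sec:IV}

In this section and the next, $u$ is a solution of \eqref{eq:KG} on $\R$, $F=f(u)$, and one of the following holds:
\begin{itemize}
\item[(A)] condition \eqref{eq:p} is satisfied, and $u$ is bounded and nonradiative;
\item[(B)] $\sup_t|u_n(t)|=\OO(n^{-k})$ for every $k$.
\end{itemize}
In case (B), $\ddot u$ and hence $\dot u$ also decay rapidly, so $u$ is again bounded and nonradiative.

\subsection{The weights}
We use $q$ and $y=q/(1-q)$ as interchangeable coordinates on $\D$. For $\rho\in(0,1)$ define
\[
\tau=\frac1{1-|q|},\qquad h=1-\frac{1-|q|}{|1-q|}=1-|1+y|+|y|,\qquad\Phi=h\cdot(|q|-\rho)_+ .
\]
Then $0\le\Phi\le h<1$, $|y|\le\tau$ and $\frac12<|1+y|=(1-h)\tau$. The function $\Phi$ vanishes exactly on $\{|q|\le\rho\}\cup[0,1)$.

\begin{lemma}\label{lem:geom}
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=iii]
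\item $\tau(qq')\le\min(\tau(q),\tau(q'))$ and $\Phi(qq')\le\max(\Phi(q),\Phi(q'))$.
\item Let $s=h(y_0)/2$. Then $\re y_0\ge-s$. On the segment from $y=y_0$ to $y=-s$, neither $h$ nor $|q|$ exceeds its value at $y_0$.
\item Along $y=-s$, $0\le s<1/2$, both $\Phi$ and $\log\tau$ are convex functions of $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose $|1-q|\le C(1-|q|)$ and $|1-q'|\le C(1-|q'|)$. Then
\[
|1-qq'|\le|1-q|+|q||1-q'|\le C(1-|qq'|).
\]
So $h(qq')\le\max(h(q),h(q'))$, and the claims follow.

(ii) We have $1-h=(1+2\re y)/(|1+y|+|y|)\le1+2\re y$, which is the first claim. Next, $h(-s)=2s=h(y_0)$. On a level set of $h$ the modulus $|q|$ is smallest on the negative axis, because $1-h\ge(1-|q|)/(1+|q|)$ with equality there. Finally, the sets $\{h\le1-c\}=\{2c|y|+c^2\le1+2\re y\}$ and $\{|q|\le r\}$ are convex in the $y$-plane.

(iii) Here $\Phi=2s\,(\frac s{1-s}-\rho)_+$ and $\tau=\frac{1-s}{1-2s}$.
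\end{proof}

Functions of $t$ are measured in the Banach algebra $\cB\subset L^\infty(\R)$ of Appendix \ref{app}. A \emph{representation} of a sequence $a=(a_n)$ in $\cB$ is a formula
\be\label{eq:rep}
a_n=\int q_\xi^n\,g_\xi\,d\xi,\qquad n\ge0,
\ee
over some $\sigma$-finite measure space, with $q_\xi\in\D$ measurable and $g_\xi\in\cB$ Bochner integrable. Its \emph{cost} for a weight $w$ on $\D$ is $\int w(q_\xi)\|g_\xi\|_\cB\,d\xi$. We write $[a]_w$ for the infimum of the costs.

We fix the exponents
\[
\kappa=\beta-\tfrac1{100},\quad\kappa'=\beta-\tfrac1{50}\quad\text{in case (A)},\qquad
\kappa=\alpha+\tfrac92,\quad\kappa'=\alpha+\tfrac72\quad\text{in case (B)},
\]
so that $0<\kappa'<\kappa$ and $\kappa\ne\alpha$. Set
\[
\gamma=\tfrac32+\max(\alpha,\kappa)+\tfrac1{200},\qquad
w_*=\tau^{\frac12+\kappa+\frac1{200}}\,|1+y|^{1+(\alpha-\kappa)_+}\le\tau^\gamma .
\]
In both cases
\be\label{eq:expo}
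\gamma<p\kappa',\qquad\|u_n\|_\infty\lesssim\jb n^{-\kappa},\qquad\sum_{n\ge0}\|F_n\|_\cB\jb n^{\gamma-1}\log(n+2)<\infty .
\ee
This is clear in case (B). In case (A), Lemma \ref{lem:point} bounds $F_n$, $\dot F_n$, $\ddot F_n$ by $\jb n^{-p\beta}$ times $1$, $\jb n^{1/4}$, $\jb n^{3/4}$, respectively. So $\|F_n\|_\cB\lesssim\jb n^{1/4-p\beta}\log(n+2)$ by \eqref{eq:Bnorm}. It remains to check that $\gamma<p\kappa'$ and $\gamma+\frac14<p\beta$, where $p\beta\ge\alpha+2$. For $\alpha=0$ we have $\gamma=1.745$ and $p\kappa'\ge1.84$. For $\alpha\ge1$ we have $\gamma=\alpha+1.505$ and $p\kappa'\ge\alpha+1.92$.

\subsection{The linear estimate}
The weight $\E^{N\Phi}$ is bounded for each $N$. As $N\to\infty$ it confines a representation to the zero set of $\Phi$. So the point of the next result is its uniformity.

\begin{proposition}\label{prop:lin}
There is a constant $C$, independent of $N\ge0$ and $\rho\in(0,1)$, such that
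\[
[u]_{\E^{N\Phi}\tau^{\kappa'}}\le C\big(1+[F]_{\E^{N\Phi}w_*}\big).
\]
\end{proposition}

\begin{proof}
Take a representation \eqref{eq:rep} of $F$ and let $J$ be one plus its cost for $\E^{N\Phi}w_*$. A subscript $\xi$ denotes evaluation at $q_\xi$. Then
\[
F=\int G_\xi\,\phi_{y_\xi}\,d\xi,\qquad G_\xi=(1+y_\xi)^{1+\alpha}g_\xi .
\]
Split $G_\xi=G^+_\xi+G^-_\xi$ with $G^+_\xi=\chi(\tau_\xi\sE)G_\xi$. For a path from $y_1$ to $y_2$ put
\[
I(y_1,y_2;G)=\int_{y_1}^{y_2}\E^{(y-y_1)\sE}G\,\phi_y\,dy .
\]
Since $L(\E^{y\sE}G\phi_y)=-\partial_y(\E^{y\sE}G\phi_y)$, we have
\be\label{eq:path}
L\,I(y_1,y_2;G)=G\,\phi_{y_1}-\E^{(y_2-y_1)\sE}G\,\phi_{y_2}.
\ee
By \eqref{eq:phi}, such an integral is a representation in the sense of \eqref{eq:rep}. In Steps 1--4, costs refer to the weight $\E^{N\Phi}\tau^\kappa$.

\emph{Step 1: low frequencies.} Let $u^-=\int I(y_\xi,+\infty;G^-_\xi)\,d\xi$. The path follows the shorter arc of $|q|=|q_\xi|$ to the point $q=|q_\xi|$ and then the real axis. Along it $\Phi\le\Phi_\xi$ and $\re y$ increases. By Lemma \ref{lem:mult}(i),
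\[
\|\E^{(y-y_\xi)\sE}G^-_\xi\|_\cB\lesssim\tau_\xi^{1/2}\,\E^{-\re(y-y_\xi)/(2\tau_\xi)}\|G_\xi\|_\cB .
\]
On the arc, $\tau=\tau_\xi$ and
\[
\int|1+y|^{-1-\alpha}|dy|=\int|1-q|^{\alpha-1}|dq|\lesssim|1+y_\xi|^{-\alpha}\log(2\tau_\xi).
\]
On the half-line, $\tau=1+y\ge\tau_\xi$ and
\[
\int_{\tau_\xi}^\infty\tau^{\kappa-1-\alpha}\E^{-(\tau-\tau_\xi)/(2\tau_\xi)}d\tau\lesssim\tau_\xi^{\kappa-\alpha}\le\tau_\xi^\kappa|1+y_\xi|^{-\alpha}.
\]
So the $\xi$-th term costs $\lesssim\E^{N\Phi_\xi}\tau_\xi^{1/2+\kappa}\log(2\tau_\xi)|1+y_\xi|\,\|g_\xi\|_\cB$, and $u^-$ costs $\OO(J)$.

\emph{Step 2: high frequencies.} Let $s_\xi=h_\xi/2$ and $u^+=\int I(y_\xi,-s_\xi;G^+_\xi)\,d\xi$, taken along straight segments. By Lemmas \ref{lem:geom}(ii) and \ref{lem:mult}(i), on such a segment
\[
\Phi\le\Phi_\xi,\qquad\tau\le\frac{|1+y|}{1-h_\xi},\qquad\|\E^{(y-y_\xi)\sE}G^+_\xi\|_\cB\lesssim\tau_\xi^{1/2}\|G_\xi\|_\cB .
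\]
Also $|1+y|\asymp1+|y+s_\xi|$ there, whence
\[
\int\tau^\kappa|1+y|^{-1-\alpha}|dy|\lesssim(1-h_\xi)^{-\kappa}|1+y_\xi|^{(\kappa-\alpha)_+}=\tau_\xi^\kappa|1+y_\xi|^{(\kappa-\alpha)_+-\kappa}.
\]
So $u^+$ costs $\OO(J)$. The same bounds show that the end point values $R_\xi=\E^{-(s_\xi+y_\xi)\sE}G^+_\xi$ satisfy
\be\label{eq:R}
\int\Big(\E^{k(s_\xi)}\|R_\xi\|_\cB+\tau_\xi^{1/2}\|G_\xi\|_\cB\Big)d\xi\lesssim J,\qquad k(s):=(N\Phi+\kappa\log\tau)\big|_{y=-s}\ge0 .
\ee

\emph{Step 3: absence of radiation.} Define
\[
u^0=\int I(-s_\xi,0;R_\xi)\,d\xi,\qquad c=\int\E^{s_\xi\sE}R_\xi\,d\xi,\qquad z=u-u^--u^+-u^0 .
\]
The multipliers in $u^0$ and $c$ are unbounded. For now these formulas, and identities between them, are understood after applying $\zeta(D_t)$ with an arbitrary $\zeta\in C_c^\infty(\R)$. By \eqref{eq:path},
\be\label{eq:z}
Lz=c\,\delta_0 .
\ee

Let $\zeta$ be supported in $\{|\omega|>m\}$. We claim that $\zeta(D_t)z$ is nonradiative. First, $\zeta(D_t)u^-=0$. Next, let $\check\zeta$ be the convolution kernel of $\zeta(D_t)$. Then
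\[
W_\psi[\zeta(D_t)u](t)=\int\check\zeta(s)\,W_{\psi(\cdot+s)}[u](t-s)\,ds,
\]
which tends to zero as $|t|\to\infty$ by dominated convergence. Finally, $\zeta(D_t)(u^++u^0)=\int Y_\xi\,d\xi$, where
\[
LY_\xi=\zeta(D_t)G_\xi\,\phi_{y_\xi}-\zeta(D_t)\E^{s_\xi\sE}R_\xi\,\delta_0 .
\]
Each $Y_\xi$ decays exponentially in $n$, uniformly in $t$, and is therefore nonradiative. The function $t\mapsto\langle\psi(t),\phi_y\rangle$ is the Fourier transform of a fixed $C_c^\infty$ function times $\E^{-y(\omega^2-m^2)}$. By \eqref{eq:carlson} its $L^1$ norm is $\OO(\jb y^{1/2})$. Hence \eqref{eq:W} gives
\[
|W_\psi[Y_\xi](t)|\le\int_\R|\langle\psi,LY_\xi\rangle|\,dt'\lesssim\tau_\xi^{1/2}\|G_\xi\|_\cB .
\]
The claim follows from \eqref{eq:R} and dominated convergence.

Lemma \ref{lem:free} now shows that $\zeta(D_t)z=0$ and $\zeta(D_t)c=0$. In particular, $c=\Pi c$ is an element of $\cB$ with spectrum in $[-m,m]$, and $\|c\|_\cB\lesssim J$.

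\emph{Step 4: the negative axis.} We have $u^0=\int_0^{1/2}\mu(s)\phi_{-s}\,ds$, where for almost every $s$
\be\label{eq:two}
\mu(s)=\int_{s_\xi>s}\E^{(s_\xi-s)\sE}R_\xi\,d\xi=\E^{-s\sE}c-\int_{s_\xi<s}\E^{-(s-s_\xi)\sE}R_\xi\,d\xi .
\ee
By Lemma \ref{lem:geom}(iii), $k$ is convex, and it is nondecreasing. Fix $s$, let $E_0\ge0$ be the right derivative of $k$ at $s$, and put $P=\chi(\sE-E_0-3)$. Then $Pc=0$ by Step 3. Use the first formula in \eqref{eq:two} for $(1-P)\mu(s)$ and the second for $P\mu(s)$. Lemma \ref{lem:mult}(ii) gives
\[
\|\mu(s)\|_\cB\lesssim\int|s-s_\xi|^{-1/2}\,\E^{E_0(s_\xi-s)}\|R_\xi\|_\cB\,d\xi .
\]
By convexity, $k(s)+E_0(s_\xi-s)\le k(s_\xi)$. Together with \eqref{eq:R}, this yields
\[
\int_0^{1/2}\E^{k(s)}\|\mu(s)\|_\cB\,ds\lesssim J .
\]
So $u^0$ is a sequence in $\cB$ and costs $\OO(J)$.

\emph{Step 5: the remainder.} Since $|q|^n\lesssim\tau^\kappa\jb n^{-\kappa}$, the previous steps and \eqref{eq:expo} give $\|z_n\|_\infty\lesssim J\jb n^{-\kappa}$. The spectrum of $z$ lies in $[-m,m]$, so the norms of $\cB$ and $L^\infty$ are equivalent in this step. By \eqref{eq:z}, $Z(y)=\langle\phi_y,z\rangle$ satisfies
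\be\label{eq:Z}
Z'+\sE Z=-(1+y)^{-1-\alpha}c,\qquad Z(0)=z_0 .
\ee
Moreover $Z(y)\to0$ as $y\to+\infty$, because $\sum_n\sigma_n^2\phi_y(n)=1$ and $\phi_y(n)\to0$. We claim that
\be\label{eq:c}
\int_0^\infty\|\E^{y\sE}c\|_\infty(1+y)^{\kappa'-1-\alpha}dy\lesssim J .
\ee

In case (A), $\kappa<1+\alpha$. For $y\ge1$ we have
\[
\phi_y(n)+y|\partial_y\phi_y(n)|\lesssim y^{-1-\alpha}(1+n/y)\E^{-n/(1+y)},
\]
so $\|Z\|_\infty+y\|Z'\|_\infty\lesssim Jy^{-\kappa}$. Applying $\E^{y\sE}$ to \eqref{eq:Z} and using Lemma \ref{lem:mult}(iii), we get $\|\E^{y\sE}c\|_\infty\lesssim J(1+y)^{\alpha-\kappa}$. This proves \eqref{eq:c}.

In case (B), let $e_j(n)=n(n-1)\cdots(n-j+1)$, so that $He_j=-j(j+\alpha)e_{j-1}$. Since $\kappa>4+\alpha$, we may pair \eqref{eq:z} with $e_0,\dots,e_3$ and sum by parts. This gives $c=-\sE\langle e_0,z\rangle$ and $-j(j+\alpha)\langle e_{j-1},z\rangle=\sE\langle e_j,z\rangle$ for $j=1,2,3$. So $c$ is a multiple of $\sE^4\langle e_3,z\rangle$. By Lemma \ref{lem:mult}(iii), $\|\E^{y\sE}c\|_\infty\lesssim J(1+y)^{-4}$, and \eqref{eq:c} follows again.

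Integrating \eqref{eq:Z}, we see that $z$ and $I(0,+\infty;c)$ have the same zeroth component. Both solve \eqref{eq:z}, so they coincide. Since $\Phi=0$ on the positive axis, \eqref{eq:c} gives $[z]_{\E^{N\Phi}\tau^{\kappa'}}\lesssim J$. Adding the four parts of $u$ completes the proof.
\end{proof}

\subsection{The nonlinear estimate}

\begin{theorem}\label{thm:mix}
Assume {\rm(A)} or {\rm(B)}. There are $\rho\in(0,1)$ and an $L^\infty(\R)$-valued measure $\nu$ of finite variation on $(\rho,1)$ such that
\[
\Big\|u_n-\int_{(\rho,1)}q^n\,\nu(dq)\Big\|_\infty=\OO(\rho^n).
\]
\end{theorem}

\begin{proof}
Let $K$ be a large integer, $\rho=1-\frac1{K+1}$, and $x_N=[u]_{\E^{N\Phi}\tau^{\kappa'}}$. The constants below do not depend on $K$ or $N$. We use
\be\label{eq:circle}
\delta_k(n)=\frac1{2\pi}\int_0^{2\pi}(r\E^{\I\theta})^{n-k}\,d\theta
\ee
and the fact that the mean of $w_*$ over $|q|=1-1/M$ is $\OO(M^{\gamma-1}\log M)$ for $M\ge2$.

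First choose $r=1-\frac1{k+2}$ in \eqref{eq:circle}. By \eqref{eq:expo}, $[F]_{w_*}\lesssim1$, and hence $x_0\lesssim1$. For $k<K$ these circles lie in $\{\Phi=0\}$, so also
\be\label{eq:head}
[\mathbf 1_{n<K}F]_{\E^{N\Phi}w_*}\lesssim1 .
\ee
Since $x_N\le x_{N'}\le\E^{N'-N}x_N$ for $N\le N'$, the function $N\mapsto x_N$ is finite and continuous.

Next we show that for any sequence $a$
\be\label{eq:tail}
[\mathbf 1_{n\ge K}\,a]_{\E^{N\Phi}w_*}\lesssim K^{\gamma-p\kappa'}\log K\;[a]_{\E^{N\Phi}\tau^{p\kappa'}}.
\ee
It suffices to treat $a_n=q^ng$ with $\|g\|_\cB=1$. We now use \eqref{eq:circle} with $r=\rho$, so that $g\delta_k$ costs $\lesssim\rho^{-k}K^{\gamma-1}\log K$. If $\tau(q)\ge K/4$, write $\mathbf 1_{n\ge K}q^n=q^n-\sum_{k<K}q^k\delta_k(n)$. The cost is $\lesssim\E^{N\Phi(q)}\tau(q)^\gamma+K^\gamma\log K$, which is sufficient because $\gamma<p\kappa'$. If $\tau(q)<K/4$, then $|q|/\rho\le1-3/K$. In this case $\sum_{k\ge K}q^kg\delta_k$ costs
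\[
\lesssim K^\gamma\log K\;|q|^K\lesssim K^\gamma\log K\,\big(\tau(q)/K\big)^{p\kappa'} .
\]
This proves \eqref{eq:tail}.

Multiplying representations and using Lemma \ref{lem:geom}(i), we get $[u^j]_{\E^{N\Phi}\tau^{p\kappa'}}\lesssim x_N^j$ for $p\le j\le\deg f$. So Proposition \ref{prop:lin}, \eqref{eq:head} and \eqref{eq:tail} give
\[
x_N\le C_1+\eps_K\big(x_N^p+x_N^{\deg f}\big),\qquad x_0\le C_1,
\]
where $\eps_K\to0$ as $K\to\infty$. Fix $K$ so large that the value $x_N=2C_1$ violates this inequality. By continuity, $x_N<2C_1$ for all $N$.

For each $N\in\Z_{\ge0}$ choose a representation of $u$ of cost less than $2C_1$. Let $\mathfrak m_N$ be the image of $\|g_\xi\|_\cB\,d\xi$ under $\xi\mapsto q_\xi$. Put $\nu_N(\varphi)=\int\varphi(q_\xi)g_\xi\,d\xi$ for $\varphi\in C(\overline\D)$. Along a subsequence, $\mathfrak m_N\to\mathfrak m$ weakly and each $\nu_N(\varphi)$ converges weak-$*$ in $L^\infty(\R)$. The limit satisfies $\|\nu(\varphi)\|_\infty\lesssim\int|\varphi|\,d\mathfrak m$. So it is a vector measure of finite variation, and $u_n=\int q^n\,d\nu$. Since $\int\E^{N\Phi}\tau^{\kappa'}d\mathfrak m_N\le2C_1$, the measure $\mathfrak m$ gives no mass to the unit circle or to $\{\Phi>0\}$. It remains to restrict $\nu$ to $(\rho,1)$.
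\end{proof}

\section{Rigidity}\label{sec:V}

For $b>0$, let $\cA_b$ be the Banach algebra of bounded holomorphic functions on the strip $|\im t|<b$. Put $\cA_0=L^\infty(\R)$.

\subsection{Analytic approximation}

\begin{lemma}\label{lem:approx}
Assume {\rm(A)} or {\rm(B)}. For every $b>0$ there are $K$ and a bounded sequence $(A_n)_{n\ge K}$ in $\cA_b$ such that $(LA)_n=f(A_n)$ for $n>K$ and $\|u_n-A_n\|_\infty=\OO(\rho^n)$.
\end{lemma}

\begin{proof}
Let $\cM_{b,K}$ be the space of $\cA_b$-valued measures $\eta$ on $0<y<\infty$ with
\[
\|\eta\|_{b,K}=\int\phi_y(K)\,|\eta|(dy)<\infty .
\]
Define a product on $\cM_{b,K}$ by multiplicative convolution, in the variable $q$, of the measures $(1+y)^{-1-\alpha}\eta$. Then $\cM_{b,K}$ is a Banach algebra, and $\eta\mapsto\int\phi_y(n)\,\eta(dy)$ is multiplicative for $n\ge K$. In particular, $f(\eta)$ is defined. Put $y_1=\rho/(1-\rho)$. Since $qq'\le\min(q,q')$, the restriction of $f(\eta)$ to $(y_1,\infty)$ depends only on that of $\eta$.

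By Theorem \ref{thm:mix}, $u=\int\phi_y\,\mu(dy)+\OO(\rho^n)$, where $\mu=(1+y)^{1+\alpha}\nu\in\cM_{0,0}$. Consider the sequence $L\int\phi_y\,d\mu-\int\phi_y\,df(\mu)$, paired with a test function in $t$. It is $\OO(n\rho^n)$. As $H\phi_y=-\partial_y\phi_y$, it is also the moment sequence of a distribution on $0\le q\le1$. The Cauchy transform of this distribution therefore extends holomorphically outside $|q|\le\rho$, so the distribution vanishes for $q>\rho$. This means that
\be\label{eq:heat}
(\partial_y-\sE)\mu=f(\mu)\qquad\text{for }y>y_1 .
\ee

Choose a smooth $\theta(y)$ with $\theta=0$ for $y\le y_1$ and $\theta=1$ for $y\ge y_1+1$. Let $S=1-\theta(y)\Pi$ and
\[
(\cV\eta)(y)=-\int_{y'>y}\E^{-(y'-y)\sE}\,\eta(dy'),\qquad\text{so that}\qquad(\partial_y-\sE)\cV\eta=\eta .
\]
For $0<y<y'$, Lemma \ref{lem:mult}(iv) gives $\|\E^{-(y'-y)\sE}S(y')\|\lesssim\E^{-(y'-y)/2}$ on each $\cA_b$. Also $\phi_y(K)\le(1+y'-y)^{1+\alpha}\phi_{y'}(K)$. So $\cV S$ is bounded on $\cM_{b,K}$, uniformly in $b$ and $K$. Consider the equation
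\be\label{eq:fix}
\eta=\eta^\circ+\cV Sf(\eta),\qquad\eta^\circ=\theta\Pi\mu-\cV(\theta'\Pi\mu).
\ee
The operator $\Pi$ maps $\cA_0$ boundedly into $\cA_b$. Hence $\|\eta^\circ\|_{b,K}\le C_b\|\mu\|_{0,K}$, which tends to zero as $K\to\infty$. Since $p\ge2$, the map $\cV Sf$ is a contraction on a ball whose radius does not depend on $b$ or $K$. For large $K$ we obtain a solution $\eta\in\cM_{b,K}$ of \eqref{eq:fix} in this ball.

The measure $\mu$ also solves \eqref{eq:fix} on $(y_1,\infty)$. Indeed, by \eqref{eq:heat} the difference $w$ of the two sides solves $\partial_yw=\sE w$ there. After mollification in $y$ it is a polynomially bounded $L^\infty$-valued function, so $w(y)=\E^{-(y'-y)\sE}w(y')$ for $y'>y$. For large $y'$ the spectrum of $w(y')$ lies in $\{\omega^2\ge m^2+1\}$. Letting $y'\to\infty$ gives $w=0$.

For large $K$, $\mu$ lies in the contraction ball of $\cM_{0,K}$. Hence $\eta=\mu$ on $(y_1,\infty)$. Consequently, on all of $(0,\infty)$,
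\[
(\partial_y-\sE)\eta=\theta\Pi f(\mu)+Sf(\eta)=f(\eta).
\]
Put $A_n=\int\phi_y(n)\,\eta(dy)$. For $n>K$ we may integrate by parts in $y$. There are no boundary terms, since $\|\eta\|_{b,K}<\infty$ and $\phi_y(n)\le y\,\phi_y(K)$. This gives $LA=f(A)$. Finally, $\eta-\mu$ is carried by $q\le\rho$, so $u_n-A_n=\OO(\rho^n)$.
\end{proof}

\subsection{Unique continuation}
The next lemma is a Carleman estimate. The use of weights with slowly varying slope goes back to Froese and Herbst \cite{fh}.

\begin{lemma}\label{lem:uc}
Suppose that $\|w_n\|_\infty=\OO(\rho^n)$ for some $\rho<1$, and that $|(Lw)_n(t)|\le C|w_n(t)|$ for all large $n$ and all $t\in\R$. Then $w_n=0$ for all large $n$.
\end{lemma}

\begin{proof}
Replace $w_n$ by $\sigma_nw_n$ and work in the unweighted space. Then $H$ becomes the symmetric Jacobi matrix with diagonal $d_n=2n+1+\alpha$ and off-diagonal entries $-c_n$, where $c_n=\sqrt{n(n+\alpha)}$. Fix $0<\lambda_*<\log(1/\rho)$ and a small $\eps>0$. Let $(\lambda_n)$ be any sequence such that
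\[
\lambda_n\ge\lambda_*,\qquad|\lambda_n-\lambda_{n-1}|\le\eps/n,\qquad\lambda_n=\lambda_*\ \text{ for large }n .
\]
Put $\varphi_n=\lambda_1+\dots+\lambda_n$ and $T=\E^\varphi H\E^{-\varphi}$. The symmetric matrix $T^*T-TT^*$ has five nonzero diagonals. Its entries at $(n,n)$, $(n,n-1)$ and $(n,n-2)$ are
\[
2c_{n+1}^2\sinh2\lambda_{n+1}-2c_n^2\sinh2\lambda_n,\qquad-4c_n\sinh\lambda_n,\qquad2c_nc_{n-1}\sinh(\lambda_{n-1}-\lambda_n).
\]
We have $c_{n+1}^2-c_n^2=d_n$ and $c_n+c_{n+1}\le d_n$. So the diagonal entry exceeds the sum of the moduli of the other entries in its row by at least
\[
4d_n\sinh\lambda_n(\cosh\lambda_n-1)-\OO(\eps n\E^{2\lambda_n})\ge c_*n\E^{2\lambda_n}.
\]
Here $c_*>0$ depends only on $\lambda_*$, provided $\eps$ is small.

Let $v_n(t)=\mathbf 1_{n>K}\,\E^{\varphi_n}w_n(t)/\cosh(\eps t)$ and $\cQ=\sum_nn\E^{2\lambda_n}\|v_n\|_{L^2}^2$. By the hypotheses, $v_n$ decays exponentially in $H^2(\R)$. Below, $\|\cdot\|$ is the $L^2$ norm in $(t,n)$. Since $\sE$ is self-adjoint and commutes with $T$,
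\[
\|(T-\sE)v\|^2\ge\|(T-\sE)v\|^2-\|(T^*-\sE)v\|^2\ge c_*\cQ .
\]
On the other hand, commuting $L$ with the two cutoffs gives
\[
\|(T-\sE)v\|\le C\|v\|+2\eps\|\dot v\|+C_K\E^{\varphi_{K+1}} .
\]
Moreover, $\|v\|^2\le\cQ/K$. Writing $-\partial_t^2=T+m^2-(T-\sE)$, we also get $\|\dot v\|^2\le\|(T-\sE)v\|^2+C\cQ$. Choose $\eps$ small and $K$ large, both independently of $(\lambda_n)$. Then $\cQ\le C_K'\E^{2\varphi_{K+1}}$.

Given $n>K+1$ and $\lambda>\lambda_*$, we may take $\lambda_1=\dots=\lambda_n=\lambda$, because the harmonic series diverges. We obtain $\|w_n/\cosh(\eps t)\|_{L^2}^2\le C_K'\E^{2\lambda(K+1-n)}$. Now let $\lambda\to\infty$.
\end{proof}

\subsection{Entire solutions}
The last ingredient compares growth rates along a nonlinear recursion. Arguments of this kind are familiar from the Nevanlinna theory of difference equations, see \cite{ahh}.

\begin{lemma}\label{lem:entire}
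Let $u_n$ be entire functions which solve \eqref{eq:KG}, and suppose that
\[
M(s)=1+\sup_{n\ge0}\ \sup_{|\im t|\le s}\frac{|u_n(t)|}{n+1}
\]
is finite for every $s$. Then $M(s)\le C_0$, where $C_0$ depends only on $V$ and $d$. In particular, each $u_n$ is constant.
\end{lemma}

\begin{proof}
Let $k=\deg f\ge2$ and $0<r\le1$. For $|\im t|\le s$, the equation and Cauchy's estimate give
\[
|u_n|^k\le C(1+|f(u_n)|)\le C(n+1)^2r^{-2}M(s+r).
\]
Hence $M(s)\le(Cr^{-2}M(s+r))^{1/k}$, with a larger $C\ge1$. Iterate this with $r=2^{-1},\dots,2^{-j}$ to get
\[
M(s)\le M(s+1)^{k^{-j}}\prod_{i\ge1}(C4^i)^{k^{-i}} .
\]
Let $j\to\infty$ and apply Liouville's theorem.
\end{proof}

\begin{theorem}\label{thm:rigid}
Let $V$ be as in \eqref{eq:V} and let $u$ solve \eqref{eq:KG} for all $t\in\R$. Then $u$ is independent of $t$ in each of the following cases:
\begin{itemize}
\item[{\rm(A)}] \eqref{eq:p} holds, and $u$ is bounded and nonradiative;
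\item[{\rm(B)}] $p\ge2$ is arbitrary, and $\sup_t|u_n(t)|=\OO(n^{-k})$ for every $k$.
\end{itemize}
\end{theorem}

\begin{proof}
Fix $b>1$ and take $A$ from Lemma \ref{lem:approx}. Then $w=u-A$ satisfies the hypotheses of Lemma \ref{lem:uc}, so $u_n=A_n$ for all large $n$. For $n\ge1$, \eqref{eq:KG} reads
\[
n\,u_{n-1}=\ddot u_n+(2n+1+\alpha)u_n-(n+1+\alpha)u_{n+1}+V'(u_n).
\]
Applying this finitely many times, we see that $(u_n)_{n\ge0}$ is a bounded sequence in $\cA_{b-1}$. Since $b$ is arbitrary, Lemma \ref{lem:entire} applies.
\end{proof}

\section{Soliton resolution}\label{sec:VI}

To obtain convergence to a single soliton we need the following fact.

\begin{lemma}\label{lem:count}
Assume \eqref{eq:p}. Then \eqref{eq:KG} has at most countably many static solutions of finite energy.
\end{lemma}

\begin{proof}
The sequence $\Psi=(H+m^2)^{-1}\delta_0=\int_0^\infty\E^{-m^2y}\phi_y\,dy$ is positive, decreasing and summable. The sequence $P_n=L_n^{(\alpha)}(-m^2)/L_n^{(\alpha)}(0)$ is positive and increasing. The matrix of $(H+m^2)^{-1}$ has the entries $\sigma_k^2P_{\min(n,k)}\Psi_{\max(n,k)}$, so $\sigma_k^2P_k\Psi_k\le m^{-2}$. For $a\in\C$ consider
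\be\label{eq:volt}
Q_n=a\Psi_n+\sum_{k>n}\sigma_k^2(P_n\Psi_k-\Psi_nP_k)f(Q_k).
\ee
Its solutions satisfy $(H+m^2)Q=f(Q)$ at all $n\ge1$. With $Q=\Psi z$ it becomes
\[
z_n=a+\sum_{k>n}b_{nk}\,f(\Psi_kz_k)/\Psi_k,\qquad|b_{nk}|\le m^{-2}.
\]
Since $p\ge2$ and $\Psi$ is summable, this is a contraction for large $n$, locally uniformly in $a$. The remaining $z_n$ are then determined recursively. So \eqref{eq:volt} has a unique solution $Q(a)=\OO(\Psi)$. Each $Q_n(a)$ is entire in $a$, and $Q_n(a)/\Psi_n\to a$ as $n\to\infty$.

Let $Q$ be a static solution of finite energy. By Lemma \ref{lem:point}, $f(Q_n)=U_nQ_n$ with $U_n=\OO(\jb n^{-7/4})$. The same iteration solves the linear equation obtained from \eqref{eq:volt} by replacing $f(Q_k)$ with $U_kQ_k$. This gives a solution of $(H+m^2-U)\widetilde Q=0$ at $n\ge1$ with $\widetilde Q_n/\Psi_n\to1$. The operator $H-U$ is in the limit point case, so $Q$ is a multiple of $\widetilde Q$. Hence $Q=Q(a)$ for some $a$.

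The equation at $n=0$ says that a certain entire function of $a$ vanishes. If this function vanished identically, then every $Q(a)$ would solve \eqref{eq:KG}. By Lemma \ref{lem:entire}, each $Q_n(a)$ would be bounded in $a$ and hence constant. This contradicts $Q_n(a)/\Psi_n\to a$.
\end{proof}

\begin{theorem}\label{th:main}\label{thm:main}
Assume \eqref{eq:V} and \eqref{eq:p}. Let $u$ be a solution of \eqref{eq:KG} which is bounded in $\cH$ for $t\ge0$; if $V(x)>0$ for $x\ne0$, this is every finite energy solution. Then there are a static solution $Q$ and a solution $v$ of $Lv=0$, both of finite energy, with the following properties as $t\to+\infty$.
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=iii]
\item $\|u(t)-Q\|_{\ell^\infty}\to0$.
\item The remainder $r=u-Q-v$ satisfies $\langle Hr,r\rangle+\|r\|_{\ell^\infty}+\|\dot r\|_{\ell^\infty}\to0$.
\item If $d\ge3$, then $\|\Lambda r\|+\|\dot r\|\to0$.
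\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:limit} and Theorem \ref{thm:rigid}, every limit trajectory is static. The limit points of $u_0(t)$ form an interval. By Lemma \ref{lem:count} this interval is countable, so it is a single point. A static solution is determined by its zeroth component, so there is only one limit trajectory $Q$. Hence $u_n(t)\to Q_n$ for every $n$, and Lemma \ref{lem:point} gives (i).

Put $G=f(u)-f(Q)$. Since $|G_n|\lesssim\jb n^{-7/4}|u_n-Q_n|$, we have
\[
\eps(t):=\|\jb n^{3/2}G(t)\|\to0 .
\]
Take $X_+$ from Lemma \ref{lem:limit} and define the real free wave $v$ by $\Lambda v+\I\dot v=\E^{-\I t\Lambda}X_+$. Then $R(t)=\E^{\I t\Lambda}(\Lambda r+\I\dot r)$ is bounded and tends weakly to zero, and $\dot R=\I\E^{\I t\Lambda}G$. Therefore
\[
R(t)=R(0)+\I\int_0^t\E^{\I s\Lambda}G(s)\,ds=-\I\int_t^\infty\E^{\I s'\Lambda}G(s')\,ds',
\]
where the last integral converges weakly. Following \cite{tao}, we pair the two expressions. For any $\Theta\ge0$ admissible in Lemma \ref{lem:decay} we obtain
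\[
\langle\Theta R(t),\overline{R(t)}\rangle\le\big|\langle\Theta R(t),\overline{R(0)}\rangle\big|+C\int_0^t\!\!\int_t^\infty\frac{\eps(s)\eps(s')}{\jb{s'-s}^{5/2}}\,ds'\,ds\longrightarrow0 .
\]
For $d\ge3$ the choice $\Theta=I$ proves (iii).

For any $d$ we conclude that $\|\mathbf 1_{[\lambda,\infty)}(H)R(t)\|\to0$ for every $\lambda>0$. The remaining spectral part contributes $\OO(\lambda)$ to $\langle Hr,r\rangle$. By \eqref{eq:ultra} with $y=1/\lambda$, it contributes $\OO(\lambda^{(1+\alpha)/2})$ to $\|r\|_{\ell^\infty}+\|\dot r\|_{\ell^\infty}$. Letting $\lambda\to0$ proves (ii).
\end{proof}

\begin{corollary}\label{cor:stab}
Assume \eqref{eq:V} and \eqref{eq:p}. Let $Q$ be a static solution of finite energy with $H+V''(Q)\ge c>0$. Then every solution starting close enough to $(Q,0)$ in $\cH$ is global, stays close to $(Q,0)$, and satisfies Theorem \ref{thm:main} with this $Q$.
\end{corollary}

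\begin{proof}
The energy is smooth on $\cH$ and its Hessian at $(Q,0)$ is coercive. So the solution stays in a small closed ball in which $(Q,0)$ is the only critical point. This ball is weakly closed, so it contains the static limit.
\end{proof}

For example, $V(x)=\theta(x^2-\frac75x^9+x^{10})$ is positive for $x\ne0$, has a second local minimum, and satisfies \eqref{eq:p} for every $d$. For large $\theta$, \cite[Theorem 1]{djn} provides nonzero solitons with $V''(Q)>0$. Corollary \ref{cor:stab} applies to all of them.

\begin{remark}
We record the limits of these results.
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=iii]
\item We do not claim that \eqref{eq:p} is optimal. The potential $4x^2(x-2)^2$ used in the numerical experiments of \cite{cfw} has $p=2$. It is covered by Theorem \ref{thm:rigid}(B) but not by Theorem \ref{thm:main}.
\item For $d=1,2$ we have not excluded that $r$ keeps a positive $\ell^2$ norm while its spectral measure concentrates at $\lambda=0$.
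\item The proof gives no rate of convergence. It also says nothing about fields without rotational symmetry.
\end{enumerate}
\end{remark}

\appendix

\section{Fourier multipliers}\label{app}

Choose $\varphi\in C_c^\infty((-1,1))$ with $\sum_{j\in\Z}\varphi(\omega-j)=1$. Let $\cB$ be the space of bounded functions on $\R$ with
\[
\|g\|_\cB=\sum_{j\in\Z}\|\varphi(D_t-j)g\|_\infty<\infty .
\]
This is the modulation space $M^{\infty,1}$; see \cite{bgor}, where the boundedness of $\E^{\I\eta\partial_t^2}$ on it is proved. The product of the blocks with indices $i$ and $j$ has spectrum in $[i+j-2,i+j+2]$, so $\|g_1g_2\|_\cB\lesssim\|g_1\|_\cB\|g_2\|_\cB$. Also,
\be\label{eq:Bnorm}
\|g\|_\cB\lesssim\|g\|_\infty+\sum_{j\ge1}\min\big(\|g\|_\infty,\ j^{-1}\|\dot g\|_\infty,\ j^{-2}\|\ddot g\|_\infty\big).
\ee
We use Carlson's inequality for the kernel $\check M$ of a multiplier $M$,
\be\label{eq:carlson}
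\|\check M\|_{L^1}\lesssim\|M\|_{L^2}^{1/2}\|M'\|_{L^2}^{1/2}.
\ee
Apply it to each block. If on every interval $[j-2,j+2]$ we have $|M|\le a$ and $|(\E^{\I t_j\omega}M)'|\le a\tau$ for some $t_j\in\R$ and $\tau\ge1$, then
\be\label{eq:block}
\|M(D_t)\|_{\cB\to\cB}\lesssim a\tau^{1/2}.
\ee
The factor $\E^{\I t_j\omega}$ is harmless because it acts as a translation.

\begin{lemma}\label{lem:mult}
The following bounds hold, with operator norms taken on $\cB$ in {\rm(i)--(iii)}.
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=iii]
\item Let $\tau\ge1$ and $\re z\ge0$. If $|z|\le2\tau$, then $\|\chi(\tau\sE)\E^{-z\sE}\|\lesssim\tau^{1/2}$. If $|\im z|\le2\tau$, then $\|(1-\chi(\tau\sE))\E^{z\sE}\|\lesssim\tau^{1/2}\E^{-\re z/(2\tau)}$.
\item Let $E_0\in\R$, $P=\chi(\sE-E_0-3)$ and $0<a\le1$. Then, uniformly in $E_0$,
\[
\|P\E^{-a(\sE-E_0)}\|+\|(1-P)\E^{a(\sE-E_0)}\|\lesssim a^{-1/2}.
\]
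\item On functions with spectrum in $[-m,m]$, $\|\sE^j\E^{y\sE}\|\le C_j(1+y)^{-j}$ for $y\ge0$ and $j\in\Z_{\ge0}$.
\item For $a>0$, the convolution kernels of $\E^{-a\sE}$ and $\E^{-a\sE}(1-\Pi)$ have $L^1$ norms $\E^{am^2}$ and $\OO(\E^{-a/2})$, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $E=\omega^2-m^2$.

(i) The first symbol is supported in $E\ge-2/\tau$ and is therefore bounded. On blocks with $|j|\le m+3$ its derivative is $\OO(\tau)$. On the other blocks it equals $\E^{-zE}$. There $\E^{-E\re z}$ has a bounded derivative, and with $t_j=2j\im z$ the phase $t_j\omega-E\im z$ has derivative $\OO(\tau)$. The second symbol is supported in $-m^2\le E\le-1/\tau$. It is bounded by $\E^{-\re z/\tau}$, and its derivative by $C(\tau+|z|)\E^{-\re z/\tau}$. In both cases \eqref{eq:block} applies.

(ii) By \eqref{eq:block}, $\|\E^{\I\eta\sE}\|\lesssim\jb\eta^{1/2}$ for real $\eta$. Fourier inversion and the Cauchy--Schwarz inequality then give $\|M(\sE-E_0)\|\lesssim\|M\|_{H^2(\R)}$. The functions $\chi(x-3)\E^{-ax}$ and $(1-\chi(x-3))\E^{ax}$ have $H^2$ norms $\OO(a^{-1/2})$.

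(iii) The case $y\le1$ is clear. For $y\ge1$ use the symbol $E^j\E^{yE}(1-\chi(yE-3))$. Its $L^2$ norm is $\OO(y^{-j-1/2})$ and that of its derivative is $\OO(y^{-j+1/2})$. Now apply \eqref{eq:carlson}.

(iv) The first kernel is $\E^{am^2}$ times a Gaussian probability density. This also gives the second bound for $a\le1$. For $a\ge1$ apply \eqref{eq:carlson} to the symbol, which is supported in $E\ge1$.
\end{proof}

\end{document}
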